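\documentclass[twoside]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Hom}{\mathop{\rm Hom}}
\newcommand{\codim}{\mathop{\rm codim}}

\begin{document}

\title{On symmetric differentials and periodic quotients\\ of fundamental groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a surface of general type has big cotangent bundle if its fundamental group has an infinite periodic quotient whose finite subgroups have bounded order. This answers Esnault's question on symmetric differentials for surfaces with such a quotient, although every linear representation of the quotient has finite image. The general question is not settled. The proof uses Miyaoka's generic semipositivity theorem and $L^2$ sections vanishing along diagonals to construct large approximate subgroups.
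\end{abstract}

\section*{Introduction}

Let $X$ be a smooth complex projective variety. A \emph{symmetric differential} on $X$ is a section of $S^m\Omega_X$ for some $m>0$. We say that $\Omega_X$ is \emph{big} if the tautological line bundle on $\PP(\Omega_X)$ is big.

Esnault asked whether $X$ has a non-zero symmetric differential whenever $\pi_1(X)$ is infinite. Brunebarbe, Klingler and Totaro \cite{BKT} proved this when $\pi_1(X)$ has a linear representation with infinite image over some field. Such a representation need not exist, even in dimension two: Hu and Wu \cite{HW} constructed projective surfaces whose fundamental groups are infinite and have no non-trivial finite quotient. For related results on surfaces see \cite{HP} and \cite{BOR}.

We do not settle Esnault's question in general, not even for surfaces. We settle it for surfaces whose fundamental groups have quotients of the following kind. Let us say that a finitely generated group is \emph{of Burnside type} if it is infinite, all its elements have finite order, and the orders of its finite subgroups are bounded. Examples are the free Burnside groups of rank at least $2$ and odd exponent at least $665$ (see \cite{Ad}) and Tarski monsters (see \cite{Ol}). Finitely generated periodic linear groups are finite, so such a quotient provides no representation to which \cite{BKT} applies.

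\begin{theorem}\label{main}
Let $X$ be a smooth complex projective surface. Assume that some subgroup of finite index in $\pi_1(X)$ has a quotient of Burnside type. Then:
\begin{enumerate}
\item $X$ has a non-zero symmetric differential.
\item If $X$ is of general type then $\Omega_X$ is big.
\end{enumerate}
\end{theorem}

We deduce this from a result about an arbitrary infinite quotient $\Gamma$ of $\pi_1(X)$. Let $\tilde X\to X$ be the corresponding Galois covering. The manifold $(\tilde X\times\tilde X)/\Gamma$ is an infinite covering of $X\times X$ containing a compact copy of the diagonal. Consider the $L^2$ sections of a fixed, sufficiently positive line bundle on it. Vanishing to order $t$ along the diagonal imposes finitely many conditions on these sections. In Section \ref{sec-proofs} we define a function $\varphi_t$ on $\Gamma$ that measures how these conditions are distributed among the sheets of the covering. The functions $\varphi_t$ are non-negative and uniformly bounded, and their sums are finite and tend to infinity with $t$.

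\begin{theorem}\label{concentration}
Let $X$ be a smooth complex projective surface of general type and let $\Gamma$ be an infinite quotient of $\pi_1(X)$. Assume that $\Omega_X$ is not big. Then there is $\delta>0$ such that for infinitely many $t$ one can find $\gamma\in\Gamma$ and a finitely generated finite-by-nilpotent subgroup $G\subset\Gamma$ with
$$\sum_{g\in\gamma G}\varphi_t(g)\ \ge\ \delta\sum_{g\in\Gamma}\varphi_t(g).$$
\end{theorem}

The proof compares pairs and triples of points of $\tilde X$. Leading terms along the diagonal are twisted symmetric differentials. If $\Omega_X$ is not big, Miyaoka's theorem forces the linear systems formed by these leading terms to have large intersection numbers. It follows that the number of conditions imposed by the diagonal of triples is at least a constant times the square of the number for pairs. On the other hand, a triple lies on the diagonal only if each of its three pairs does. Together these facts give large subsets of $\Gamma$ that are closed under multiplication with positive probability. Such sets are described by the theorems of Tao \cite{Tao} and Breuillard--Green--Tao \cite{BGT}.

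The study of $L^2$ sections along a compact subvariety of an infinite covering goes back to the approach of Napier and Ramachandran \cite{NR} to Nori's weak Lefschetz theorem. The Riemann--Roch argument in Lemma \ref{RR} is a twisted form of Bogomolov's \cite{Bo}. The singular metrics in Proposition \ref{count} come from the standard tie-breaking argument for adjoint linear systems.

\medskip

Section 1 collects the results that we use. In Section 2 we study linear systems on $\PP(\Omega_X)$. In Section 3 we compare pairs and triples, and in Section 4 we prove both theorems.

\subsection*{Notation}

We use additive notation for line bundles and omit pull-backs when no confusion can arise. $\PP(\Omega_X)$ is the bundle of one-dimensional quotients of $\Omega_X$. Metrics on covering spaces are pulled back from the base, and $H^0_{(2)}$ denotes the Hilbert space of square integrable holomorphic sections. A group is \emph{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient. The letters $c$ and $C$ denote positive constants, which may change from line to line but never depend on $t$.

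\section{Preliminaries}

\subsection{Positivity}

The next theorem follows from \cite[Corollary 8.6]{Mi} and the formula for the minimal slope of a symmetric power (see, e.g., \cite[Theorem 2.3]{La}).

\begin{theorem}[Miyaoka]\label{Miyaoka}
Let $X$ be a smooth complex projective variety that is not uniruled and let $L$ be an ample divisor. Then every torsion free quotient of $S^m\Omega_X$ has non-negative degree with respect to $L$.
\end{theorem}

We also need the following criterion (see \cite[Theorem 2.2.15]{Laz}).

\begin{theorem}[Siu]\label{Siu}
Let $M$ and $N$ be nef $\QQ$-Cartier divisors on an irreducible projective threefold. If $M^3>3M^2N$ then $M-N$ is big.
\end{theorem}

\subsection{$L^2$ estimates}

We use H\"ormander's estimates in the form given in \cite[Th\'eor\`eme 5.1]{De}.

\begin{theorem}\label{L2}
Let $(Y,\omega)$ be a complete K\"ahler manifold of dimension $d$. Let $N$ be a line bundle with a possibly singular Hermitian metric whose curvature is at least $c\,\omega$ for some $c>0$. Then every $\dbar$-closed square integrable $N$-valued $(d,1)$-form equals $\dbar u$ for some square integrable $N$-valued $(d,0)$-form $u$.
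\end{theorem}

The following consequence is standard (cf.\ \cite{CD}).

\begin{lemma}\label{extension}
Let $T$ be a smooth projective variety with a K\"ahler form $\omega$ and let $S\subsetneq T$ be a smooth closed subvariety. Let $N$ be a Hermitian line bundle on $T$ with curvature at least $k\omega$, where $k$ is large enough in terms of $T$, $S$ and $\omega$. Let $\tilde T\to T$ be a covering and let $\tilde S$ be the preimage of $S$. Then the restriction map
$$H^0_{(2)}(\tilde T,N)\to H^0_{(2)}(\tilde S,N)$$
is bounded and surjective.
\end{lemma}

\begin{proof}
Boundedness follows from the mean value inequality. Let $r$ be the codimension of $S$ and let $d_S$ be the distance to $S$. Fix a quasi-plurisubharmonic function $\psi\le 0$ on $T$ with $\psi=2r\log d_S+O(1)$. For large $k$ the metric on $N-K_T$, multiplied by $e^{-\psi}$, has curvature at least $\omega$.

Cover $T$ by finitely many coordinate polydiscs, each meeting $S$ in a coordinate subspace or not at all. Lift them to $\tilde T$, together with trivializations of $N$ and a partition of unity. Let $f$ be an $L^2$ section on $\tilde S$. Extend it to each lifted polydisc so that it is constant in the normal directions, using zero on polydiscs that miss $\tilde S$. Patching gives a smooth $L^2$ extension $f_0$.

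The differences of the local extensions are holomorphic and vanish on $\tilde S$. So $|\dbar f_0|$ is at most $C d_S$ times the $L^2$ norm of $f$ on a ball of fixed radius. Since $d_S^{\,2-2r}$ is locally integrable, $\dbar f_0$ is square integrable with the weight $e^{-\psi}$. Theorem \ref{L2} gives $u$, square integrable with the same weight, such that $\dbar u=\dbar f_0$. Then $u$ is smooth, and it vanishes on $\tilde S$ because $e^{-\psi}$ is not locally integrable there. Thus $f_0-u$ is the required extension.
\end{proof}

\subsection{Approximate groups}

\begin{theorem}\label{BGT}
For every $\delta>0$ there is $\delta'>0$ with the following property. Let $A$ be a finite non-empty subset of a group such that $gh\in A$ for at least $\delta|A|^2$ pairs $(g,h)\in A\times A$. Then some left coset of a finitely generated finite-by-nilpotent subgroup contains at least $\delta'|A|$ elements of $A$.
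\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality the equation $gh=g'h'$ has at least $\delta^2|A|^3$ solutions in $A$. The non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Theorem 5.4]{Tao} then gives $K=K(\delta)$ and a $K$-approximate subgroup, a left translate of which contains at least $|A|/K$ elements of $A$. By \cite[Theorem 1.6]{BGT} a finite $K$-approximate subgroup is covered by left cosets of a finitely generated finite-by-nilpotent subgroup, whose number is bounded in terms of $K$.
\end{proof}

\section{Linear systems on the projectivized cotangent bundle}

In Sections 2 and 3, $X$ is a smooth complex projective surface of general type. Let $\pi:P=\PP(\Omega_X)\to X$ be the projection and let $\xi$ be the tautological class. We fix a very ample line bundle $L$ on $X$ such that $\xi+2L$ is very ample and the map
\begin{equation}\label{Gauss}
H^0(X\times X,\,I\otimes(L\boxtimes L))\to H^0(X,\Omega_X\otimes L^{2})=H^0(P,\xi+2L)
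\end{equation}
is surjective. Here $I$ is the ideal of the diagonal.

\begin{lemma}\label{RR}
There are positive rational numbers $\epsilon$ and $b$ such that $\xi+N-\epsilon L$ is big for every nef $\QQ$-divisor $N$ on $X$ with $NL\ge b$.
\end{lemma}

\begin{proof}
Since $K_X$ is big, we can choose $\epsilon$ so that $K_X-4\epsilon L$ is $\QQ$-effective. Set $D=N-\epsilon L$. As $K_XN\ge 4\epsilon NL$ and $N^2\ge 0$, we have
$$(\xi+D)^3=\xi^3+3K_XD+3D^2\ \ge\ \xi^3-3\epsilon K_XL+6\epsilon NL.$$
Choose $b$ so that $NL\ge b$ implies $(\xi+D)^3>0$ and $DL>0$. For large and divisible $m$ we have $(K_X-mD)L<0$, so Theorem \ref{Miyaoka} gives
$$H^2(X,S^m\Omega_X(mD))^*=\Hom(S^m\Omega_X,\cO_X(K_X-mD))=0.$$
Hence
$$h^0(P,m(\xi+D))\ge\chi(P,m(\xi+D))=\frac{(\xi+D)^3}{6}\,m^3+O(m^2).\qedhere$$
\end{proof}

\begin{corollary}\label{bound}
Assume that $\Omega_X$ is not big. Let $a\ge 0$ and $l>0$ be integers and let $N$ be a nef $\QQ$-divisor on $X$. If $a\xi+lL-N$ is pseudoeffective then $NL<bl/\epsilon$.
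\end{corollary}

\begin{proof}
Set $\lambda=l/\epsilon$. If $NL\ge b\lambda$ then Lemma \ref{RR}, applied to $N/\lambda$, shows that $\lambda\xi+N-lL$ is big. Adding $a\xi+lL-N$, we see that $(a+\lambda)\xi$ is big, contrary to the assumption.
\end{proof}

The bound in the corollary does not depend on $a$. This gives the uniformity in the next proposition.

\begin{proposition}\label{points}
Assume that $\Omega_X$ is not big and fix an integer $l>0$. There is $c>0$ with the following property. Let $a,a'\ge 0$ and let
$$V\subset H^0(P,a\xi+lL),\qquad V'\subset H^0(P,a'\xi+lL)$$
be subspaces defining generically finite rational maps. Take general $\sigma_1,\sigma_2\in V$ and $\sigma_3,\sigma_4\in V'$, and pull them back to $P\times_XP$ from the first and the second factor, respectively. Then they have at least $c\dim V\dim V'$ common zeros at which their local equations form a system of coordinates.
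\end{proposition}

\begin{proof}
Let $P_0\to P$ be the closure of the graph of the pair of rational maps. By flattening \cite{RG} and resolution of singularities there is a birational morphism $\beta:X'\to X$ from a smooth projective surface such that the main component $P'$ of $P_0\times_XX'$ is flat over $X'$. Let $p:P'\to X'$ and $q:P'\to P$ be the projections.

The moving parts $M$ and $M'$ of our two systems are base point free on $P'$, and $q^*(a\xi+lL)-M$ is effective. The image of the map given by $V$ is a non-degenerate threefold, so
\begin{equation}\label{degree}
\dim V\le M^3+3\le 4M^3.
\end{equation}
Set $B=p_*(M^2)$ and $B'=p_*(M'^2)$. These are nef divisor classes on $X'$, because $BD=M^2\cdot p^*D\ge0$ for every curve $D\subset X'$, and similarly for $B'$.

Let $N$ be a nef divisor on $X'$ and let $s\ge0$ be a rational number with $3sBN<M^3$. By Theorem \ref{Siu} the divisor $M-sp^*N$ is big, and hence so is $q^*(a\xi+lL)-sp^*N$. The map $\beta$ is an isomorphism over the complement of a finite set, whose preimage in $P$ has codimension $2$. Therefore $q_*p^*N=\pi^*\beta_*N$, and $a\xi+lL-s\beta_*N$ is pseudoeffective. Since $\beta_*N$ is nef, Corollary \ref{bound} gives $sNL<bl/\epsilon$. Taking the supremum over $s$, we obtain
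$$M^3\cdot(NL)\le C_0\,(BN),\qquad\text{where } C_0=3bl/\epsilon.$$
We apply this first with $N=B$ and then with $N=\beta^*L$:
$$B^2\ \ge\ \frac{M^3\cdot(BL)}{C_0}\ \ge\ \frac{L^2}{C_0^2}\,(M^3)^2.$$
The same holds for $B'$ and $M'$. By the Hodge index theorem and (\ref{degree}),
$$BB'\ \ge\ \sqrt{B^2\,B'^2}\ \ge\ \frac{L^2}{16C_0^2}\dim V\dim V'.$$

The scheme $P'\times_{X'}P'$ is flat over $X'$ with integral generic fiber. So it is an integral fourfold, birational to $P\times_XP$. On this fourfold the intersection number of $M^2$ from the first factor and $M'^2$ from the second equals $BB'$. Both systems are base point free. By Bertini's theorem their general members meet transversally in $BB'$ points, all lying in any prescribed dense open subset. We take the subset on which the fourfold is isomorphic to $P\times_XP$ and the original systems have no base points.
\end{proof}

\section{Sections vanishing along diagonals}\label{sec-diag}

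In this section we assume that $\Omega_X$ is not big, and we fix an infinite quotient $\Gamma$ of $\pi_1(X)$. Let $\tilde X\to X$ be the corresponding Galois covering and set
$$W_r=\tilde X^r/\Gamma\qquad (r=2,3),$$
where $\Gamma$ acts diagonally. This is a covering of $X^r$. The diagonal of $\tilde X^r$ gives a compact submanifold $\Delta_r\subset W_r$ isomorphic to $X$. Using the first projection $W_2\to X$, we have $W_3=W_2\times_XW_2$.

Choose a metric on $L$ with positive curvature $\omega$. Write $L_r=L\boxtimes\dots\boxtimes L$ for the induced bundle on $X^r$ and $\omega_r$ for its curvature. Let $S\subset X^6\times X^3$ be the image of the embedding
\begin{equation}\label{embedding}
(x,y,z)\mapsto\bigl((x,y),(y,z),(x,z),(x,y,z)\bigr).
\end{equation}
We fix a positive integer $k$ for which Lemma \ref{extension} applies both to $S\subset (X^9,\omega_9)$ and to some point of $(X^2,\omega_2)$.

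\subsection{Pairs}

Let $H=H^0_{(2)}(W_2,kL_2)$ and let $F^t\subset H$ be the closed subspace of sections vanishing to order at least $t$ along $\Delta_2$. Taking leading terms gives an injection
$$V_a=F^a/F^{a+1}\hookrightarrow H^0(X,S^a\Omega_X\otimes L^{2k})=H^0(P,a\xi+2kL).$$
Set $n(t)=\codim F^t=\sum_{a<t}\dim V_a$. Since $P$ is a threefold, $n(t)\le Ct^4$.

By Lemma \ref{extension} the space $H$ surjects onto the $\ell^2$ space of an infinite fiber of $W_2\to X^2$. So it has infinite dimension. As $\bigcap_t F^t=0$, it follows that $n(t)\to\infty$.

For an orthonormal basis $e_1,\dots,e_{n(t)}$ of $(F^t)^\perp$ we set
$$\rho_t(w)=\sum_i|e_i(w)|^2,\qquad w\in W_2.$$
This is the squared norm of evaluation at $w$ on $(F^t)^\perp$. Hence
\begin{equation}\label{rho}
0\le\rho_t\le C,\qquad \int_{W_2}\rho_t=n(t).
\end{equation}

\subsection{Triples}

Let $\hat W_2$ be the blow up of $W_2$ along $\Delta_2$. Its exceptional divisor $E$ is isomorphic to $P$, and $\cO(-E)|_E=\xi$. Give $\cO(E)$ a smooth metric for which the canonical section has norm $1$ outside a compact set. For large $j$ the curvature of $jL_2-E$ is a complete K\"ahler form on $\hat W_2$.

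The map $\hat W_2\to X$ is a submersion, so $\hat W_3=\hat W_2\times_X\hat W_2$ is a manifold of dimension $6$. Let $p_1,p_2$ be its projections to $\hat W_2$ and set $E_i=p_i^*E$. Then
$$E_1\cap E_2=P\times_XP,\qquad K_{\hat W_3}=K_{W_3}+E_1+E_2.$$
The bundle $R=p_1^*L_2+p_2^*L_2$ comes from the ample bundle $L^2\boxtimes L\boxtimes L$ on $X^3$. The curvature $\hat\omega$ of $jR-E_1-E_2$ is a complete K\"ahler form, since $\hat W_3$ is closed in $\hat W_2\times\hat W_2$. Set
$$\cM=K_{X^3}+(2k+2+j)R.$$
We fix $j$ so large that, in addition, $\cM-2kL_3$ has curvature at least $k\omega_3$.

Let $H'=H^0_{(2)}(W_3,\cM)$ and let $G^t\subset H'$ be the subspace of sections vanishing to order at least $t$ along $\Delta_3$. It is closed and has finite codimension.

\begin{proposition}\label{count}
For all $t\ge1$ we have $\codim G^{4t}\ge c\,n(t)^2$.
\end{proposition}

\begin{proof}
Fix $a,a'<t$ such that $V_a$ and $V_{a'}$ are non-zero. Let $V$ be the span of the products of elements of $V_a$ with elements of $H^0(P,\xi+2L)$, and define $V'$ from $V_{a'}$ in the same way. These systems define birational maps, and their dimensions are at least $\dim V_a$ and $\dim V_{a'}$. Proposition \ref{points} with $l=2k+2$ gives sections $\sigma_1,\dots,\sigma_4$ and a finite set $Z\subset E_1\cap E_2$ of transversal common zeros with
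\begin{equation}\label{Z}
|Z|\ge c\dim V_a\dim V_{a'}.
\end{equation}
Here $c$ does not depend on $a$ and $a'$.

Elements of $H$ are bounded, and (\ref{Gauss}) is surjective. So each $\sigma_i$ is the leading term of a bounded section of $(k+1)L_2$ on $W_2$. This section has order $a+1$ along $\Delta_2$ for $i=1,2$ and order $a'+1$ for $i=3,4$. On $\hat W_3$ we obtain effective divisors
$$D_1,D_2\in|(k+1)p_1^*L_2-(a+1)E_1|,\qquad D_3,D_4\in|(k+1)p_2^*L_2-(a'+1)E_2|,$$
defined by sections that are bounded in the induced smooth metrics. Let
$$D=D_1+D_2+D_3+D_4+E_1+E_2$$
and let $\tau$ be its bounded defining section. Near each point of $Z$ there are coordinates $w=(w_1,\dots,w_6)$ in which $D$ is given by $w_1\cdots w_6=0$. For $N=D+jR-E_1-E_2$ we have
\begin{equation}\label{adjoint}
K_{\hat W_3}+N=\cM-(2a+1)E_1-(2a'+1)E_2.
\end{equation}

Choose a compactly supported function $\psi$, smooth outside $Z$ and equal to $\log|w|^2$ near each point of $Z$. For small $\eta>0$ multiply the smooth metric of $N$ by
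$$\kappa=|\tau|^{-2(1-\eta)}e^{-6\eta\psi}.$$
The curvature of the smooth metric on $\cO(D)$ and the complex Hessian of $\psi$ are bounded below by multiples of $-\hat\omega$. Both enter the curvature of the new metric with a factor proportional to $\eta$. The remaining terms are $\hat\omega$ and a positive multiple of the current of integration along $D$. So for $\eta$ small enough the new metric has curvature at least $\hat\omega/2$. The choice of $\eta$ may depend on $a$, $a'$ and $Z$.

The weight $\kappa$ is bounded below by a positive constant. Near a point of $Z$ it is comparable to
$$|w_1\cdots w_6|^{-2(1-\eta)}\,|w|^{-12\eta}.$$
This function is locally integrable away from the origin. It is homogeneous of degree $-12$, so it is not integrable at the origin.

Prescribe arbitrary values at the points of $Z$. Let $f_0$ be a smooth section of (\ref{adjoint}) with these values, compactly supported in the coordinate neighborhoods and holomorphic near $Z$. Then $\dbar f_0$ is square integrable with the weight $\kappa$. Theorem \ref{L2} gives $u$, square integrable with this weight, such that $\dbar u=\dbar f_0$. Near $Z$ the section $u$ is holomorphic, so it vanishes on $Z$. Thus $f_0-u$ is a holomorphic section of (\ref{adjoint}) with the prescribed values, and it is square integrable for the smooth metric.

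It descends to an element of $H'$. Indeed, the $L^2$ norm of a form of top degree does not depend on the metric of the manifold, and the canonical sections of $\cO(E_1)$ and $\cO(E_2)$ are bounded. We have therefore found a subspace $H'_{a,a'}\subset H'$ of dimension $|Z|$, consisting of sections of (\ref{adjoint}), on which restriction to $E_1\cap E_2$ is injective.

Using local coordinates on $X$, expand sections along $\Delta_3$ in powers of $y-x$ and $z-x$. A non-zero element of $H'_{a,a'}$ contains only terms of bidegree $(i,i')$ with $i\ge 2a+1$ and $i'\ge 2a'+1$. Its term of bidegree $(2a+1,2a'+1)$ is its restriction to $E_1\cap E_2$, so it is non-zero.

Now take $f=\sum f_{a,a'}$ with $f_{a,a'}\in H'_{a,a'}$ not all zero. Choose a non-zero summand with $a+a'$ minimal. No other summand contributes to bidegree $(2a+1,2a'+1)$. So the order of $f$ along $\Delta_3$ is at most $2a+2a'+2<4t$. Hence $\bigoplus H'_{a,a'}$ injects into $H'/G^{4t}$, and it remains to sum (\ref{Z}) over $a$ and $a'$.
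\end{proof}

\begin{proposition}\label{trace}
For all $t\ge 1$ we have
$$\int_{W_3}\rho_{4t}(x,y)\,\rho_{4t}(y,z)\,\rho_{4t}(x,z)\ \ge\ c\,n(t)^2.$$
\end{proposition}

\begin{proof}
Let $U=H^0(X^3,\cM-2kL_3)$. The Hilbert tensor product $H\otimes H\otimes H\otimes U$ is the space of $L^2$ sections of $kL_6\boxtimes(\cM-2kL_3)$ on the covering $W_2^3\times X^3$ of $X^9$. This line bundle has curvature at least $k\omega_9$, and its restriction to $S$ is $\cM$.

Since $\Gamma$ acts freely on $\tilde X$, formula (\ref{embedding}) identifies $W_3$ with a connected component of the preimage of $S$. So by Lemma \ref{extension} the multiplication map
$$\mu:H\otimes H\otimes H\otimes U\to H',\qquad s_1\otimes s_2\otimes s_3\otimes u\mapsto s_1(x,y)s_2(y,z)s_3(x,z)u(x,y,z),$$
is bounded and surjective. By the open mapping theorem $\|\mu^*f\|^2\ge c\|f\|^2$ for all $f\in H'$. Note that $\mu$ does not depend on $t$.

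Set $Q=(F^{4t})^\perp$. If one of the $s_i$ lies in $F^{4t}$ then the product lies in $G^{4t}$. Therefore $\mu^*$ maps $(G^{4t})^\perp$ into $Q\otimes Q\otimes Q\otimes U$. Let $(e_\alpha)$ be a tensor product orthonormal basis of this space and let $(f_r)$ be an orthonormal basis of $(G^{4t})^\perp$. Then
$$c\,\codim G^{4t}\le\sum_r\|\mu^*f_r\|^2=\sum_{r,\alpha}|\langle f_r,\mu e_\alpha\rangle|^2\le\sum_\alpha\|\mu e_\alpha\|^2.$$
If $(u_i)$ is the chosen orthonormal basis of $U$, the last sum equals
$$\int_{W_3}\rho_{4t}(x,y)\,\rho_{4t}(y,z)\,\rho_{4t}(x,z)\sum_i|u_i|^2.$$
The function $\sum|u_i|^2$ is bounded, so the assertion follows from Proposition \ref{count}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{concentration}}\label{sec-proofs}

Let $\Phi\subset\tilde X$ be a relatively compact measurable fundamental domain for $\Gamma$. With $\rho_t$ as in Section \ref{sec-diag}, we define
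$$\varphi_t(g)=\sup_{x,y\in\Phi}\rho_t(x,gy),\qquad g\in\Gamma.$$
By the mean value inequality $\varphi_t(g)$ is at most a constant times the integral of $\rho_t$ over a neighborhood of $\Phi\times g\Phi$ of fixed radius. These neighborhoods cover $W_2$ with bounded multiplicity. So (\ref{rho}) gives
\begin{equation}\label{phi}
0\le\varphi_t\le C,\qquad c\,n(t)\le\sum_{g\in\Gamma}\varphi_t(g)\le C\,n(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{concentration}]
Since $n(t)\to\infty$ and $n(t)\le Ct^4$, there are infinitely many $t$ with $0<n(4t)\le 4^5n(t)$. Fix such a $t$ and write $n=n(t)$ and $\varphi=\varphi_{4t}$.

The sets $\Phi\times g\Phi\times gh\Phi$ with $g,h\in\Gamma$ partition $W_3$. So Proposition \ref{trace} and (\ref{phi}) give constants $c_1,C_1,C_2>0$, independent of $t$, such that
$$\sum_{g,h}\varphi(g)\varphi(h)\varphi(gh)\ge c_1n^2,\qquad \sum_g\varphi(g)\le C_1n,\qquad \varphi\le C_2.$$
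Set $\theta=c_1/(6C_1^2)$ and $A=\{g\in\Gamma:\varphi(g)\ge\theta\}$. Then $|A|\le C_1n/\theta$.

Any two of the elements $g$, $h$, $gh$ determine the third. Hence the terms of the first sum in which one of them lies outside $A$ contribute at most $3\theta C_1^2n^2=c_1n^2/2$. It follows that
$$\#\{(g,h)\in A\times A: gh\in A\}\ \ge\ \frac{c_1}{2C_2^3}\,n^2.$$
In particular $|A|\ge cn$, and the left hand side is at least $c|A|^2$. By Theorem \ref{BGT} some coset $\gamma G$ of a finitely generated finite-by-nilpotent subgroup contains at least $cn$ elements of $A$. Therefore
$$\sum_{g\in\gamma G}\varphi(g)\ \ge\ c\,\theta n\ \ge\ \frac{c\,\theta}{C_1}\sum_{g\in\Gamma}\varphi(g).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both assertions descend along a finite \'etale Galois covering $Y\to X$. Indeed, the product of the Galois conjugates of a non-zero symmetric differential on $Y$ is a non-zero symmetric differential on $X$. Moreover, the tautological bundle on $\PP(\Omega_Y)$ is the pull-back of that on $\PP(\Omega_X)$ by a finite surjective morphism. A subgroup of finite index in a group of Burnside type is again of Burnside type. So we can assume that $\pi_1(X)$ itself has a quotient $\Gamma$ of Burnside type.

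Let $X$ be of general type and suppose that $\Omega_X$ is not big. A finitely generated periodic finite-by-nilpotent group is finite. So the subgroups $G$ in Theorem \ref{concentration} are finite, and their orders are bounded independently of $t$. By (\ref{phi}) the sums $\sum_{g\in\gamma G}\varphi_t(g)$ are then bounded, whereas $\sum_{g\in\Gamma}\varphi_t(g)$ tends to infinity. This contradiction proves part 2, and hence also part 1 for surfaces of general type.

Now assume that $X$ is not of general type. It suffices to find a finite \'etale covering with a non-zero holomorphic $1$-form. We use the Enriques classification and the fact that $\pi_1(X)$ is infinite. If $\chi(\cO_X)\le0$ then $X$ itself has such a form. Otherwise $X$ is birational to an elliptic surface with $\chi(\cO_X)>0$, since rational, K3 and Enriques surfaces have finite fundamental groups. In this case $\pi_1(X)$ is the orbifold fundamental group of the base curve (see \cite[Chapter II]{FM}). Being infinite, it has a subgroup of finite index isomorphic to the fundamental group of a curve of positive genus. The corresponding covering of $X$ has positive irregularity.
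\end{proof}

\begin{example}
A smooth theta divisor $X$ in an abelian threefold is of general type and has fundamental group $\ZZ^6$. Its cotangent bundle is globally generated and $\xi^3=c_1^2-c_2=0$, so it is not big. Thus part 2 of Theorem \ref{main} does not hold for arbitrary infinite fundamental groups, and the nilpotent subgroups in Theorem \ref{concentration} cannot be replaced by finite ones.

The assumption that $X$ is of general type is also needed in part 2. The product of an elliptic curve and a curve of genus $2$ does not have big cotangent bundle, although its fundamental group surjects onto every group with two generators.
\end{example}

\begin{remark}
For a general $\Gamma$ our argument gives no control over the index of $G$. Suppose one knew that the proportion of the mass of $\varphi_t$ carried by a coset of a subgroup of infinite index tends to zero, uniformly over all such cosets. Then Theorem \ref{concentration} would show that a surface of general type has either big cotangent bundle or virtually nilpotent fundamental group. This would answer Esnault's question for all surfaces. We have not been able to prove this equidistribution statement.
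\end{remark}

\begin{thebibliography}{BGT}

\bibitem[Ad]{Ad} S. I. Adian, \emph{The Burnside problem and identities in groups}, Ergeb. Math. Grenzgeb. 95, Springer, 1979.

\bibitem[Bo]{Bo} F. A. Bogomolov, Families of curves on a surface of general type, \emph{Dokl. Akad. Nauk SSSR} 236 (1977), 1041--1044.

\bibitem[BGT]{BGT} E. Breuillard, B. Green, T. Tao, The structure of approximate groups, \emph{Publ. Math. IH\'ES} 116 (2012), 115--221.

\bibitem[BOR]{BOR} D. Brotbek, B. de Oliveira, E. Rousseau, Surfaces of general type with extremal cotangent dimension, arXiv:2609.18798.

\bibitem[BKT]{BKT} Y. Brunebarbe, B. Klingler, B. Totaro, Symmetric differentials and the fundamental group, \emph{Duke Math. J.} 162 (2013), 2797--2813.

\bibitem[CD]{CD} F. Campana, J.-P. Demailly, Cohomologie $L^p$ sur les rev\^etements d'une vari\'et\'e complexe compacte, \emph{Ark. Mat.} 39 (2001), 263--282.

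\bibitem[De]{De} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 457--511.

\bibitem[FM]{FM} R. Friedman, J. W. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[HP]{HP} A. H\"oring, T. Peternell, A nonvanishing conjecture for cotangent bundles, arXiv:2006.05225.

\bibitem[HW]{HW} W. Hu, P. Wu, Projective surfaces with infinite fundamental group and trivial profinite completion, arXiv:2611.17847.

\bibitem[La]{La} A. Langer, On smooth projective D-affine varieties, \emph{Int. Math. Res. Not.} (2021).

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mi]{Mi} Y. Miyaoka, Deformations of a morphism along a foliation and applications, in \emph{Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 245--268.

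\bibitem[NR]{NR} T. Napier, M. Ramachandran, The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds, \emph{J. Amer. Math. Soc.} 11 (1998), 375--396.

\bibitem[Ol]{Ol} A. Yu. Ol'shanskii, \emph{Geometry of defining relations in groups}, Kluwer, 1991.

\bibitem[RG]{RG} M. Raynaud, L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971), 1--89.

\bibitem[Tao]{Tao} T. Tao, Product set estimates for non-commutative groups, \emph{Combinatorica} 28 (2008), 547--594.

\end{thebibliography}

\end{document}
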